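\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\C}{\mathrm{C}}
\newcommand{\D}{\mathrm{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\KL}{\operatorname{KL}}
\newcommand{\Bin}{\operatorname{Bin}}
\newcommand{\logit}{\operatorname{logit}}

\title{Exact tests for response-adaptive clinical trials:\\
Sharp type I error bounds on the whole one-sided null hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Exact tests for response-adaptive trials with binary outcomes are calibrated
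under equal success rates. A claim of superiority is also false when the
developmental treatment is worse than the control, and the calibration theory of
Baas, Jacko and Villar does not cover this case. Here their guarantee is extended
to the whole one-sided null hypothesis, for every design and every trial size.
If a test rejects only when the observed difference has the correct sign, its
type I error rate is at most twice the calibrated level. The factor two cannot be
improved, even for the conditional and unconditional exact Wald tests. A maximum
principle is then proved that removes the factor. In a two-arm trial of fixed
size there is no inflation if the test rejects only when Pearson's $Z$ statistic
is at least the ratio of the arithmetic mean to the geometric mean of the group
sizes. For the critical value $1.96$ it suffices that each arm holds $7\%$ of the
participants. No smaller multiple of this ratio works in general. For tests that
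condition on total successes, the optimal leading constant is smaller by a factor
$\sqrt{2/\pi}$. The maximum principle also covers early stopping, several arms,
ordinal outcomes, and any margin for the risk difference, risk ratio or odds
ratio.
\end{abstract}

\noindent\textbf{Keywords:} Conditional test; Exact test; Least favourable
configuration; Non-inferiority; Response-adaptive randomization; Unconditional
test.

\section{Introduction}

In a \emph{response-adaptive} (RA) trial, the treatment given to a participant may
depend on the outcomes of earlier participants. This can place more participants
on the better treatment, but it changes the null distribution of the usual test
statistics \citep{robertson2023}. Tests whose type I error rate is guaranteed in
finite samples are therefore of particular value for these designs.

\citet{bjv}, henceforth BJV, give a general construction of such tests for a
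control arm $\C$ and a developmental arm $\D$ with success rates $\theta_\C$ and
$\theta_\D$. Their Theorem~1 factors the distribution of the data into a design
term and an outcome term. Their Corollaries~1 and~2 deduce that a
\emph{conditional exact} (CX) test and an \emph{unconditional exact} (UX) test
keep their level when $\theta_\C=\theta_\D$. Hypotheses other than equality, such
as non-inferiority, are left open there, as are trials with more arms or with
categorical outcomes.

A confirmatory trial aims to conclude that $\D$ is better than $\C$. The null
hypothesis that has to be excluded is then
\[
 H_0^{\le}:\ \theta_\D\le\theta_\C .
\]
With fixed group sizes and a monotone rejection region, equality is the worst
case, so nothing is lost by calibrating there. The proof of this fact turns
failures into successes while holding the allocations fixed. In an RA design the
allocations would change too, and the proof breaks down. This paper determines
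how far the conclusion survives.

The contributions are as follows.
(1)~For every design, a test that is exact at level $\alpha$ under equality, and
that rejects only when the observed difference has the correct sign, has level
$2\alpha$ on $H_0^{\le}$ (Theorem~\ref{thm:two}). The same holds for
non-inferiority.
(2)~The factor two is sharp for the Wald tests of BJV at every level below $1/2$
(Theorem~\ref{thm:sharp}). In general, these tests are thus not exact for
$H_0^{\le}$.
(3)~Our main result is a maximum principle (Theorem~\ref{thm:max}). Under an
explicit condition on the rejected $2\times2$ tables, the largest rejection rate
on a one-sided null hypothesis is attained on its boundary. For two arms with
final sizes $n_\C$ and $n_\D$ and a fixed total, the condition for $H_0^{\le}$ is
\begin{equation}\label{eq:amgm}
 Z\ \ge\ \frac{n_\C+n_\D}{2\sqrt{n_\C n_\D}},
\end{equation}
where $Z$ is Pearson's statistic. Nothing is assumed about the allocation
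procedure, and the rejection region need not be monotone.
(4)~For tests that condition on total successes, the right-hand side of
\eqref{eq:amgm} can be multiplied by $\sqrt{2/\pi}$, up to a lower-order term
(Theorem~\ref{thm:cx}). Both constants are optimal
(Proposition~\ref{prop:constants}).
(5)~We obtain strong familywise error control in multi-arm trials, and exactness
without any condition on the realized group sizes when the allocation
probabilities are bounded and the trial is large enough.

Section~\ref{sec:lit} reviews earlier work. Section~\ref{sec:main} gives the model
and the main results. Section~\ref{sec:clip} treats bounded allocation
probabilities, Section~\ref{sec:arrest} applies the results to the ARREST trial,
and Section~\ref{sec:disc} discusses what remains open. The proofs are in
Appendix~\ref{app}.

\section{Exact tests and one-sided null hypotheses}\label{sec:lit}

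For fixed group sizes, \citet{barnard1947} proposed a convexity condition on the
rejection region. \citet{rohmel1999} showed that under this condition the size of
a superiority or non-inferiority test is attained on the boundary of the null
hypothesis. \citet{yin2020} proved monotonicity of the power for a family of
adaptive multi-stage tests of a single proportion. Neither setting includes
adaptive allocation between two arms.

Exact tests for RA designs go back to \citet{wei1990}, who conditioned on total
successes and on the group sizes. Given these, the data follow a one-parameter
exponential family in the log odds ratio, so the upper-tailed test is valid on
all of $H_0^{\le}$. This conditioning can cost much power. For randomized dynamic
programming with 240 participants and rates $0.3$ and $0.5$, BJV report a power of
$31\%$. The test that conditions on total successes alone (the CX-S test) has
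$58\%$, and the UX test has $57\%$. The exponential family argument applies to
neither of these two tests.

The factorization of BJV extends a formula of \citet{yi2013}. \citet{nair2023}
use the same cancellation of outcome terms to construct randomization tests of
equality in general adaptive experiments. Recent work on RA trials also
calibrates under equality \citep{zetterstrom2026,besendorfer2026}. In particular,
\citet{besendorfer2026} formulate a one-sided null hypothesis for normal outcomes
and certify the error rate on an interval of common means. Confidence sequences
\citep{howard2021} do cover one-sided hypotheses under adaptive sampling, but they
are conservative at a given horizon. We know of no earlier result that transfers
a calibration from the boundary to the interior of the null hypothesis for
arbitrary RA designs.

Several ingredients below are classical. Dominating a null likelihood by boundary
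likelihoods is the method of least favourable distributions
\citep[Section~3.8]{lehmann2005}. The counterexample uses sampling to a foregone
conclusion \citep{anscombe1954}. Locating the modes of a mixture from its first
two derivatives is familiar from work such as \citet{ray2005}. The proof for
conditional tests bounds a sum of maximized likelihoods of the kind introduced by
\citet{shtarkov1987}.

\section{Exact analysis on a one-sided null hypothesis}\label{sec:main}

\subsection{Response-adaptive design with binary data}

The trial has at most $n$ participants and finitely many arms, including $\C$ and
$\D$. Participant $i$ has potential outcome $Y_{a,i}$ on arm $a$. Unless stated
otherwise, these are independent Bernoulli variables with means $\theta_a$. A
\emph{design} specifies, for every history of allocations and observed outcomes,
the probability of stopping and the probability of allocating the next
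participant to each arm. Its randomization is independent of the potential
outcomes. Deterministic rules, blocks, delays and interim analyses are all
special cases. A \emph{test} is a function $\varphi$ from terminal histories to
$[0,1]$, giving the probability of rejection.

We write $p=\theta_\C$ and $q=\theta_\D$. The final data on these two arms form
the \emph{table} $x=(s_\C,f_\C,s_\D,f_\D)$ of successes and failures. Put
$n_a=s_a+f_a$ and $\sigma(t)=\sqrt{t(1-t)}$, and define
\[
 N=n_\C+n_\D,\qquad s=s_\C+s_\D,\qquad \hat\theta=s/N,\qquad w=n_\D/N,
\]
\[
 U=s_\D-n_\D\hat\theta=n_\C\hat\theta-s_\C,\qquad
 V=N\sigma(\hat\theta)^2,\qquad Z=\frac{U}{\sqrt{Vw(1-w)}} .
\]
If a margin of the table is zero, we set $U=Z=0$. Otherwise $U$ has the sign of
$s_\D/n_\D-s_\C/n_\C$, and $Z$ is the signed root of Pearson's chi-squared
statistic. A test \emph{rejects only when} a condition holds if $\varphi=0$ on
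every history whose table violates the condition.

\subsection{Data likelihood}

We first record the factorization in the generality that we need. This step is
routine.

\begin{proposition}\label{prop:lik}
Let the outcomes lie in a finite set, and suppose that the law of $(Y_{a,i})$ is
invariant under permuting the participants separately on each arm. Then a
terminal history $h$ has probability $g(h)\ell(h)$. Here $g(h)$ is the product of
the probabilities of the design's decisions along $h$. The factor $\ell(h)$ is
free of the design and depends only on the number of times that each outcome was
seen on each arm.
\end{proposition}

Summing over the histories that lead to a given state yields the factorization in
Theorem~1 of BJV. Their Markov assumption is needed only to compute this sum
recursively. For Bernoulli outcomes, fix the rates of any arms other than $\C$ and
$\D$. The rejection rate of any test then has the form
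\begin{equation}\label{eq:rho}
 \rho(p,q)=\sum_x c(x)L_x(p,q),\qquad
 L_x(p,q)=p^{s_\C}(1-p)^{f_\C}q^{s_\D}(1-q)^{f_\D},
\end{equation}
where the coefficients $c(x)\ge0$ do not depend on $(p,q)$, and $c(x)=0$ for
tables that are never rejected.

\begin{definition}
A test is \emph{UX at level $\alpha$} if $\rho(t,t)\le\alpha$ for all $t\in[0,1]$
and all rates of the other arms. In a two-arm trial of fixed size $n$, a test is
\emph{CX-S at level $\alpha$} if, under equal rates, its conditional rejection
probability given each value of $s$ is at most $\alpha$.
\end{definition}

Under equal rates $s$ is binomial, so the CX-S property says that
\begin{equation}\label{eq:cxs}
 \sum_{x:\,s(x)=k}c(x)\le\alpha\binom nk\qquad(0\le k\le n).
\end{equation}
Every CX-S test is UX. The Wald tests of BJV use the statistic
\[
 T=\frac{\tilde\theta_\D-\tilde\theta_\C}{\sqrt{e_\C^2+e_\D^2}},\qquad
 \tilde\theta_a=\frac{s_a+1}{n_a+2},\qquad
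 e_a=\frac{\sigma(\tilde\theta_a)}{\sqrt{n_a+2}} .
\]
The upper-tailed UX Wald test rejects when $T$ reaches the smallest critical
value that gives level $\alpha$ under equality. The CX-S Wald test chooses such a
value for each $s$.

\subsection{The worst-case inflation is a factor of two}

\begin{theorem}\label{thm:two}
Let $0\le\delta<1$. In any design, suppose that a test rejects only when
$n_\C s_\D-n_\D s_\C+\delta n_\C n_\D\ge0$. Then
\[
 \rho(p,q)\le\rho(p,p-\delta)+\rho(q+\delta,q)
 \qquad\text{whenever } q\le p-\delta .
\]
In particular, a UX test at level $\alpha$ that rejects only when $U\ge0$ has
level $2\alpha$ on $H_0^{\le}$.
\end{theorem}

For non-empty arms, the hypothesis says that the observed difference in success
rates is at least $-\delta$. For $\delta=0$ it holds for every Wald test whose
critical values exceed $\sqrt3$. Indeed, if $U<0$, both arms are non-empty and
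$|\tilde\theta_a-s_a/n_a|\le1/(n_a+2)\le\sqrt{3/2}\,e_a$, which gives
$T\le\sqrt3$. Hence a two-sided UX Wald test with such critical values and
$\alpha/2$ in each tail declares the inferior arm superior with probability at
most $\alpha$.

\begin{theorem}\label{thm:sharp}
Let $0<\alpha<1/2$, $\varepsilon>0$ and $c_0>0$. There are a two-arm design of
fixed size, rates $q<p$, and a set $G$ of tables on which $U>0$ and $T\ge c_0$,
with the following properties. The upper-tailed CX-S and UX Wald tests at level
$\alpha$ both reject on all of $G$, and
\[
 \Prob_{p,q}(x\in G)\ge2\alpha-\varepsilon .
\]
The allocation probabilities of the design depend only on the current table.
\end{theorem}

The design therefore belongs to the simplest class of BJV (their Example~1). The
theorem also shows that asking for a large value of $T$ is no remedy. The
inflation comes from tables with very unequal group sizes, and the next result
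states how much imbalance can be allowed.

\subsection{A maximum principle}

Fix a number $m>0$ in advance, and for each table put
\[
 r=\frac{N+m}{4\sqrt m}.
\]
For a two-arm trial of fixed size we take $m=n$, so that $r=\sqrt n/2$. Define
\begin{align*}
 p^+(x)&=\max\{t\in[0,1]:\ n_\C t-s_\C\le r\sigma(t)\},\\
 q^-(x)&=\min\{t\in[0,1]:\ s_\D-n_\D t\le r\sigma(t)\}.
\end{align*}
Each is a root of a quadratic. They are the upper and lower score limits of
\citet{wilson1927} for the two arms, with normal quantiles $r/\sqrt{n_\C}$ and
$r/\sqrt{n_\D}$.

Let $\gamma:[0,1]^2\to\mathbb R$ be continuous, non-increasing in $p$ and
non-decreasing in $q$, with at least one zero. We consider the null hypothesis
$\gamma(p,q)\le0$. The choices
\[
 q-p+\delta\quad(|\delta|<1),\qquad q-\lambda p,\qquad
 q(1-p)-\lambda p(1-q)\quad(\lambda>0)
\]
give all margins for the risk difference, the risk ratio and the odds ratio.

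\begin{theorem}\label{thm:max}
In any design, suppose that a test rejects only when
$\gamma(p^+(x),q^-(x))\ge0$. Then
\[
 \max_{\gamma(p,q)\le0}\rho(p,q)=\max_{\gamma(p,q)=0}\rho(p,q).
\]
\end{theorem}

For $H_0^{\le}$ the condition can be expressed through Pearson's statistic.

\begin{corollary}\label{cor:sup}
In any design, a UX test at level $\alpha$ that rejects only when $U>0$ and
\begin{equation}\label{eq:safe}
 U\ge r\sigma(\hat\theta),\qquad\text{equivalently}\qquad
 Z\ge r\sqrt{\frac{N}{n_\C n_\D}},
\end{equation}
has level $\alpha$ on $H_0^{\le}$. For two arms and a fixed size,
\eqref{eq:safe} is the same as \eqref{eq:amgm}, or $U\ge\frac12\sqrt V$.
\end{corollary}

Condition \eqref{eq:amgm} reads $Z\ge1$ for equal groups. It follows from
$Z\ge1.96$ whenever $0.07\le w\le0.93$. Any UX or CX-S test can be made to satisfy
\eqref{eq:safe} by deleting the offending tables from its rejection region. This
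only lowers the rejection rate, so no recalibration is needed.

In a multi-arm trial, $N$ is random even when the total size is fixed. Since
\eqref{eq:safe} allows for this, a union bound gives the following.

\begin{corollary}\label{cor:multi}
For each developmental arm $\D$, take a UX test against $\C$ at level
$\alpha_\D$ that rejects only when $U>0$ and \eqref{eq:safe} holds. Under every
vector of success rates, the probability of declaring superior some arm with
$\theta_\D\le\theta_\C$ is at most $\sum_\D\alpha_\D$.
\end{corollary}

Such UX tests are always available. By Proposition~\ref{prop:lik}, when
$\theta_\C=\theta_\D$ the law of the history given $N$, $s$ and the counts on the
other arms is free of all parameters. Calibration under the global null
hypothesis alone does not meet the assumption of the corollary.

\begin{remark}[Ordinal outcomes]\label{rem:ord}
Theorem~\ref{thm:max} and Corollary~\ref{cor:sup} also hold when the outcomes are
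independent, with an arbitrary distribution for each arm on a finite set of
scores in $[0,1]$ that includes $0$ and $1$. Then $p$ and $q$ are the mean scores,
$s_a$ is the total score on arm $a$, and $f_a=n_a-s_a$. The maxima run over all
pairs of distributions whose means satisfy the stated constraint. In particular,
the calibration must cover all pairs with equal means.
\end{remark}

\begin{remark}[Exchangeable outcomes]
The level guarantees persist if the rates are drawn from a probability measure on
the null hypothesis. BJV allow a signed mixing measure for their conditional test,
whose proof uses that this measure is carried by the diagonal. There is no
analogue for $H_0^{\le}$. By Lagrange interpolation, the outcome law under any
alternative is a signed mixture of the laws on an $(n+1)\times(n+1)$ grid inside
$\{q<p\}$.
\end{remark}

\subsection{Conditional exact tests}

The CX-S property is stronger than the UX property, and it permits a lower
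threshold.

\begin{theorem}\label{thm:cx}
In any two-arm design of fixed size, a CX-S test at level $\alpha$ that rejects
only when
\begin{equation}\label{eq:safecx}
 U\ge\sqrt{\frac{V}{2\pi}}+\frac1{12}
\end{equation}
has level $\alpha$ on $H_0^{\le}$. More precisely, for $0<q<p<1$,
\[
 \rho(p,q)\le\alpha(1+v)e^{-v},\qquad
 v=\int_q^p\Big(\sqrt{\frac n{2\pi}}\,\sigma(t)+\frac1{12}\Big)
 \frac{dt}{\sigma(t)^2}.
\]
\end{theorem}

For instance, \eqref{eq:safecx} follows from $Z\ge1.96$ when $0.05\le w\le0.95$
and $V\ge9$. The next result shows that neither $1/2$ nor $1/\sqrt{2\pi}$ can be
lowered.

\begin{proposition}\label{prop:constants}
Consider two arms, a fixed size $n$, and allocation by a fair coin.
\begin{enumerate}
\item[(a)] For each $0<\kappa<1/2$ there are $n$, $\alpha$ and a UX test at level
$\alpha$ that rejects only when $U\ge\kappa\sqrt V>0$ but exceeds level $\alpha$
on $H_0^{\le}$.
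\item[(b)] For each $0<\kappa<1/\sqrt{2\pi}$ and $b\ge0$ there are $n$, $\alpha$
and a randomized CX-S test at level $\alpha$ that rejects only when
$U\ge\kappa\sqrt V+b$ but exceeds level $\alpha$ on $H_0^{\le}$.
\end{enumerate}
\end{proposition}

Table~\ref{tab:summary} collects the results.

\begin{table}[ht]
\centering
\caption{Guarantees for two-arm trials of fixed size. They hold for every design
and every $n$.}\label{tab:summary}
\begin{tabular}{llll}
\toprule
Calibration at level $\alpha$ & Rejects only when & Level on $H_0^{\le}$ &
Optimal constant\\
\midrule
UX or CX-S & $U\ge0$ & $2\alpha$ & $2$\\
UX & $U\ge\frac12\sqrt V>0$ & $\alpha$ & $1/2$\\
CX-S & $U\ge\sqrt{V/(2\pi)}+1/12$ & $\alpha$ & $1/\sqrt{2\pi}$\\
\bottomrule
\end{tabular}
\end{table}

\section{Analysis of bounded allocation probabilities}\label{sec:clip}

Many procedures keep every allocation probability in an interval
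$[\varepsilon,1-\varepsilon]$. The randomized dynamic programming procedure of
\citet{cheng2007}, as used by BJV, has $\varepsilon=0.1$. Extreme group sizes are
then rare but still possible. The proof of Theorem~\ref{thm:max} needs its
condition only on average over the rejection event, so these rare tables do not
have to be deleted. Write
\[
 \KL(u,\varepsilon)=u\log\frac u\varepsilon+(1-u)\log\frac{1-u}{1-\varepsilon}.
\]

\begin{corollary}\label{cor:clip}
Consider a two-arm design of fixed size $n$ with all allocation probabilities in
$[\varepsilon,1-\varepsilon]$, and a UX test at level $\alpha>0$ that rejects only
when $Z\ge z>0$. If some $u\in(0,\varepsilon)$ satisfies
\begin{equation}\label{eq:clip}
 2z\,\sigma(u)\Big(1-\frac2\alpha\,e^{-n\KL(u,\varepsilon)}\Big)>1,
\end{equation}
then the test has level $\alpha$ on $H_0^{\le}$.
\end{corollary}

If $2z\sigma(\varepsilon)>1$, then \eqref{eq:clip} holds for some $u$ and all large
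$n$. For $\alpha=0.025$ and $z=1.96$ it holds in each of the following cases.
\begin{center}
\begin{tabular}{lccc}
\toprule
Allocation probabilities & $[0.25,0.75]$ & $[0.2,0.8]$ & $[0.1,0.9]$\\
Trial size & $n\ge90$ & $n\ge150$ & $n\ge1900$\\
Choice of $u$ & $0.1$ & $0.09$ & $0.072$\\
\bottomrule
\end{tabular}
\end{center}
In smaller trials Corollary~\ref{cor:sup} remains available. For a test that
rejects only when $Z\ge1.96$, enforcing \eqref{eq:amgm} lowers the power by at
most $2\Prob(\Bin(n,\varepsilon)<0.07n)$, whatever the success rates.

\section{Application to the ARREST trial}\label{sec:arrest}

\subsection{Design}

We use the model of the ARREST trial \citep{yannopoulos2020} given in Section~5.2
of BJV. Up to five blocks of 30 participants are enrolled. The first block is
split equally. Later blocks follow a Bayesian allocation target restricted to
$[0.25,0.75]$, so each arm receives at least seven participants from every block.
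The trial stops when the posterior probability that one arm is superior crosses a
threshold. BJV compute a threshold of about $0.992$, for which the probability of
declaring $\D$ superior is at most $2.5\%$ under equal rates.

\subsection{Results}

We apply Corollary~\ref{cor:sup} with $m=60$. At each analysis the right-hand
side of \eqref{eq:safe} is largest for the most unequal split. Rounded upwards,
its values are as follows.
\begin{center}
\begin{tabular}{lccccc}
\toprule
Participants $N$ & 30 & 60 & 90 & 120 & 150\\
Smallest possible group & 15 & 22 & 29 & 36 & 43\\
Sufficient value of $Z$ & 1.07 & 1.04 & 1.10 & 1.16 & 1.23\\
\bottomrule
\end{tabular}
\end{center}
Keep the allocation and stopping rules as they are, and declare $\D$ superior when
the threshold of BJV is crossed in its favour and $Z\ge1.23$. This rule has level
$2.5\%$ on all of $H_0^{\le}$. The added requirement is mild, since under a normal
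approximation the posterior threshold corresponds to $Z\approx2.4$. We have not
enumerated the tables to check whether it ever binds.

\section{Discussion}\label{sec:disc}

One might hope that an exact Wald test calibrated under equality is exact on the
whole one-sided null hypothesis in every RA design. This is false, and the
worst-case inflation is exactly a factor of two. The statement becomes true under
a condition that can be read off the final table. The calibration methods of BJV
can thus be used for superiority claims without a search over two success rates.
For non-inferiority, a search along the boundary curve suffices.

Three limitations remain. First, the constants $1/2$ and $1/\sqrt{2\pi}$ are
optimal for statements that cover all significance levels. The examples in
Proposition~\ref{prop:constants} have very small levels, and smaller constants may
suffice at a fixed level such as $2.5\%$. We do not claim that the term $1/12$ is
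needed. Second, our results do not decide whether the unmodified Wald tests are
exact on $H_0^{\le}$ for particular procedures that allow strong imbalance, such
as unrestricted Thompson sampling, or randomized dynamic programming at the sizes
studied by BJV. For these, Theorem~\ref{thm:two} bounds the inflation and
Corollary~\ref{cor:sup} removes it. Third, like BJV, we assume that there is no
time trend in the outcomes.

\begin{thebibliography}{99}
\small
\bibitem[Anscombe(1954)]{anscombe1954}
Anscombe, F.J., 1954. Fixed-sample-size analysis of sequential observations.
\emph{Biometrics} 10, 89--100.
\bibitem[Baas et~al.(2025)]{bjv}
Baas, S., Jacko, P., Villar, S.S., 2025. Exact statistical analysis for
response-adaptive clinical trials: A general and computationally tractable
approach. arXiv:2407.01055.
\bibitem[Barnard(1947)]{barnard1947}
Barnard, G.A., 1947. Significance tests for $2\times2$ tables. \emph{Biometrika}
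34, 123--138.
\bibitem[Besendorfer et~al.(2026)]{besendorfer2026}
Besendorfer, P., Villar, S., Jaki, T., 2026. Design calibration and finite-sample
inference for Bayesian response-adaptive randomization with normal outcomes and
unknown variances. arXiv:2612.36611.
\bibitem[Cheng and Berry(2007)]{cheng2007}
Cheng, Y., Berry, D.A., 2007. Optimal adaptive randomized designs for clinical
trials. \emph{Biometrika} 94, 673--689.
\bibitem[Diaconis and Zabell(1991)]{diaconis1991}
Diaconis, P., Zabell, S., 1991. Closed form summation for classical
distributions: Variations on a theme of de Moivre. \emph{Statistical Science} 6,
284--302.
\bibitem[Howard et~al.(2021)]{howard2021}
Howard, S.R., Ramdas, A., McAuliffe, J., Sekhon, J., 2021. Time-uniform,
nonparametric, nonasymptotic confidence sequences. \emph{Annals of Statistics}
49, 1055--1080.
\bibitem[Lehmann and Romano(2005)]{lehmann2005}
Lehmann, E.L., Romano, J.P., 2005. \emph{Testing Statistical Hypotheses}, 3rd ed.
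Springer.
\bibitem[Nair and Janson(2023)]{nair2023}
Nair, Y., Janson, L., 2023. Randomization tests for adaptively collected data.
arXiv:2301.05365.
\bibitem[Ray and Lindsay(2005)]{ray2005}
Ray, S., Lindsay, B.G., 2005. The topography of multivariate normal mixtures.
\emph{Annals of Statistics} 33, 2042--2065.
\bibitem[Robbins(1955)]{robbins1955}
Robbins, H., 1955. A remark on Stirling's formula. \emph{American Mathematical
Monthly} 62, 26--29.
\bibitem[Robertson et~al.(2023)]{robertson2023}
Robertson, D.S., Lee, K.M., L\'opez-Kolkovska, B.C., Villar, S.S., 2023.
Response-adaptive randomization in clinical trials: From myths to practical
considerations. \emph{Statistical Science} 38, 185--208.
\bibitem[R\"ohmel and Mansmann(1999)]{rohmel1999}
R\"ohmel, J., Mansmann, U., 1999. Unconditional non-asymptotic one-sided tests
for independent binomial proportions when the interest lies in showing
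non-inferiority and/or superiority. \emph{Biometrical Journal} 41, 149--170.
\bibitem[Shtarkov(1987)]{shtarkov1987}
Shtarkov, Y.M., 1987. Universal sequential coding of single messages.
\emph{Problems of Information Transmission} 23, 175--186.
\bibitem[Wei et~al.(1990)]{wei1990}
Wei, L.J., Smythe, R.T., Lin, D.Y., Park, T.S., 1990. Statistical inference with
data-dependent treatment allocation rules. \emph{Journal of the American
Statistical Association} 85, 156--162.
\bibitem[Wilson(1927)]{wilson1927}
Wilson, E.B., 1927. Probable inference, the law of succession, and statistical
inference. \emph{Journal of the American Statistical Association} 22, 209--212.
\bibitem[Yannopoulos et~al.(2020)]{yannopoulos2020}
Yannopoulos, D., et~al., 2020. Advanced reperfusion strategies for patients with
out-of-hospital cardiac arrest and refractory ventricular fibrillation (ARREST).
\emph{Lancet} 396, 1807--1816.
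\bibitem[Yi(2013)]{yi2013}
Yi, Y., 2013. Exact statistical power for response adaptive designs.
\emph{Computational Statistics \& Data Analysis} 58, 201--209.
\bibitem[Yin et~al.(2020)]{yin2020}
Yin, H., Wang, W., Zhang, Z., 2020. Exact tests using binary data in adaptive two
or multi-stage designs. \emph{Statistical Methods in Medical Research},
doi:10.1177/0962280219892299.
\bibitem[Zetterstrom et~al.(2026)]{zetterstrom2026}
Zetterstrom, S., Robertson, D.S., Jaki, T., Villar, S.S., 2026. Operationalizing
allocation probability tests. arXiv:2605.07620.
\end{thebibliography}

\appendix
\section{Proofs}\label{app}

We repeatedly use that, for rates in $(0,1)$,
\begin{equation}\label{eq:score}
 \frac{\partial\log L_x}{\partial p}=\frac{s_\C-n_\C p}{\sigma(p)^2},\qquad
 \frac{\partial\log L_x}{\partial q}=\frac{s_\D-n_\D q}{\sigma(q)^2}.
\end{equation}

\subsection{The likelihood and the factor two}

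\begin{proof}[Proof of Proposition~\ref{prop:lik}]
Let $h=(a_1,y_1,\dots,a_k,y_k)$. Given all the potential outcomes, $h$ occurs with
probability $g(h)$ if $Y_{a_i,i}=y_i$ for all $i\le k$, and with probability zero
otherwise. So we may take $\ell(h)=\Prob(Y_{a_i,i}=y_i\text{ for all }i\le k)$. On
each arm, permute the indices so that those allocated to the arm come first,
sorted by outcome. This leaves the probability unchanged, and the resulting event
depends only on the counts.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
By continuity we may assume $0<q<p-\delta$ and $p<1$. On $I=[q+\delta,p]$ consider
the weights $\omega_\C(t)=\sigma(t)^{-2}$ and
$\omega_\D(t)=\sigma(t-\delta)^{-2}$. Put $\Omega_a=\int_I\omega_a(t)\,dt$ and
$\mu_a=\Omega_a^{-1}\int_I t\,\omega_a(t)\,dt$. The ratio
\[
 \frac{\omega_\D(t)}{\omega_\C(t)}=\frac{t}{t-\delta}\cdot\frac{1-t}{1-t+\delta}
\]
is a product of positive non-increasing functions. Chebyshev's integral
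inequality therefore gives $\mu_\D\le\mu_\C$. Integrating \eqref{eq:score},
\[
 \log\frac{L_x(q+\delta,q)}{L_x(p,q)}=\Omega_\C\,(n_\C\mu_\C-s_\C),\qquad
 \log\frac{L_x(p,p-\delta)}{L_x(p,q)}
 =\Omega_\D\,\big(s_\D-n_\D(\mu_\D-\delta)\big).
\]
If both expressions are negative, then both arms are non-empty and
$s_\D/n_\D+\delta<\mu_\D\le\mu_\C<s_\C/n_\C$. Such a table is never rejected.
Hence, whenever $c(x)>0$,
\[
 L_x(p,q)\le\max\{L_x(q+\delta,q),\,L_x(p,p-\delta)\}.
\]
Bound the maximum by the sum, multiply by $c(x)$ and sum over $x$. For
$\delta=0$, note that $n_\C s_\D-n_\D s_\C=NU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
Let $c_1=\max(c_0,2)$ and $0<\eta<1$. For $k$ events in $j\ge1$ trials, put
$\tilde t=(k+1)/(j+2)$ and $e=\sigma(\tilde t)/\sqrt{j+2}$. Call $(k,j)$
\emph{extreme} if $(\tilde t-\frac12)/e\ge c_1+1$. This holds if
$2k-j\ge(c_1+1)\sqrt{j+2}$, and it implies $k/j>\frac12$.

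By the law of the iterated logarithm, there is a $J$ such that a sequence of fair
coin tosses reaches an extreme pair within $J$ trials with probability greater
than $1-\eta$. Only finitely many pairs have $j\le J$. We can therefore fix
$p>\frac12$ and $q=1-p$ so close to $\frac12$ that
\begin{enumerate}
\item[(i)] a Bernoulli$(q)$ sequence reaches an extreme pair within $J$ trials
with probability greater than $1-\eta$;
\item[(ii)] $(\tilde t-p)/e>c_1$ and $k/j>p$ for every extreme pair with $j\le J$.
\end{enumerate}

\emph{The design.} Let $n>2J$ be even. A fair coin selects a \emph{main arm},
which receives the first $n/2$ participants. Let $\bar Y$ be their proportion of
successes. If the main arm is $\C$ and $\bar Y>\frac12$, or if it is $\D$ and
$\bar Y<\frac12$, an \emph{excursion} starts with probability $2\alpha$. In an
excursion, participants go to the other arm until its data form an extreme pair
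or it has $J$ participants. The events counted are successes if the other arm is
$\D$, and failures if it is $\C$. All remaining participants go to the main arm.
Since the main arm is always the larger one, each decision depends only on the
current table.

\emph{Equal rates.} Without an excursion one arm is empty. Then
$|T|\le\frac12/\sqrt{1/8}<c_1$. Under equal rates, the observed outcomes are
i.i.d.\ and independent of the two coins that select the main arm and start the
excursion. Hence, for every value of $s$,
\[
 \Prob(T\ge c_1\mid s)\le
 \tfrac12\cdot2\alpha\,\Prob(\bar Y>\tfrac12\mid s)
 +\tfrac12\cdot2\alpha\,\Prob(\bar Y<\tfrac12\mid s)\le\alpha .
\]
The Wald tests use the smallest admissible critical values, so both reject on
every table with $T\ge c_1$. Let $G$ consist of those among these tables that
have $U>0$.

\emph{Rates $(p,q)$.} Let $n\to\infty$ with $J$, $p$ and $q$ fixed. For either
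main arm, the condition on $\bar Y$ holds with probability tending to one. So an
excursion starts with probability tending to $2\alpha$. The events that it counts
have probability $q$ in both cases. By (i), it ends at an extreme pair with
conditional probability greater than $1-\eta$. On the main arm, the estimated
rate converges in probability to the true rate and the standard error tends to
zero. In both cases, therefore, $T-(\tilde t-p)/e\to0$ in probability, and the
observed difference in success rates differs from $k/j-p$ by a term that tends to
zero in probability. By (ii),
\[
 \liminf_{n\to\infty}\Prob_{p,q}(x\in G)\ge2\alpha(1-\eta).
\]
Take $\eta<\min(1,\varepsilon)$ and $n$ large.
\end{proof}

\subsection{The maximum principle}

Given $(p,q)$ with $\rho(p,q)>0$, let $\E^*$ and $\Prob^*$ refer to the
distribution $c(x)L_x(p,q)/\rho(p,q)$ on tables. This is the law of the table
given rejection. Define
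\[
 A=\frac{s_\C-n_\C p}{\sigma(p)},\qquad B=\frac{s_\D-n_\D q}{\sigma(q)} .
\]
If $p\in\{0,1\}$, then $s_\C=n_\C p$ on the support of $\Prob^*$, and we set
$A=0$. We treat $B$ in the same way. In all cases, on this support,
\begin{equation}\label{eq:AB}
 s_\C-n_\C p=A\sigma(p),\qquad s_\D-n_\D q=B\sigma(q).
\end{equation}

\begin{lemma}\label{lem:local}
If $(p,q)$ is a local maximum of $\rho$ on $[0,1]^2$ with $\rho(p,q)>0$, then
\[
 \E^*\max(-A,B)\le\E^* r .
\]
\end{lemma}

\begin{proof}
Perturb the rates by adding $u_1/\sigma(p)$ to $\logit p$ and $u_2/\sigma(q)$ to
$\logit q$. A rate equal to $0$ or $1$ is left fixed. For a table in the support
of $\Prob^*$, the gradient of $\log L_x$ at $u_1=u_2=0$ is $(A,B)$. Its Hessian is
diagonal with entries $-n_\C$ and $-n_\D$, except that the entry for a fixed rate
is zero. The first-order conditions for $\rho$ give
\[
 \E^*A=\E^*B=0 .
\]
Along the line $u_1=u_2$, we have $L_x''/L_x\ge(A+B)^2-N$ at the origin. Since
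$\rho''\le0$ there,
\[
 \E^*(A+B)^2\le\E^*N .
\]
Finally, the inequality $2|y|\sqrt m\le y^2+m$ gives
\[
 \max(-A,B)=\frac{B-A}2+\frac{|A+B|}2
 \le\frac{B-A}2+\frac{(A+B)^2+m}{4\sqrt m}.
\]
Taking expectations proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Let $(p,q)$ maximize $\rho$ on the compact set $\{\gamma\le0\}$. There is nothing
to prove if $\gamma(p,q)=0$ or $\rho(p,q)=0$. Otherwise $\gamma(p,q)<0$, and
$(p,q)$ is a local maximum on the square with a positive value. By
Lemma~\ref{lem:local}, some table $x$ in the support of $\Prob^*$ has $-A\le r$
and $B\le r$. By \eqref{eq:AB}, this gives $p\le p^+(x)$ and $q\ge q^-(x)$. Since
$c(x)>0$, the monotonicity of $\gamma$ and the hypothesis yield
\[
 \gamma(p,q)\ge\gamma(p^+(x),q^-(x))\ge0,
\]
a contradiction.
\end{proof}

\begin{lemma}\label{lem:convex}
Let $\kappa>0$ and $b\ge0$, and suppose that $U>0$ and
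$U\ge\kappa\sigma(\hat\theta)+b$. Then
\[
 s_\D-n_\D t>\kappa\sigma(t)+b\quad(0\le t<\hat\theta),\qquad
 n_\C t-s_\C>\kappa\sigma(t)+b\quad(\hat\theta<t\le1).
\]
\end{lemma}

\begin{proof}
Since $U>0$, we have $0<\hat\theta<1$. The function
$F(t)=s_\D-n_\D t-\kappa\sigma(t)-b$ is strictly convex, with $F(\hat\theta)\ge0$
and $F(1)=-f_\D-b\le0$. For $t<\hat\theta$, the point $\hat\theta$ lies strictly
between $t$ and $1$, so $F(t)>0$. For the second claim, use
$n_\C t-s_\C-\kappa\sigma(t)-b$, which is strictly convex, non-negative at
$\hat\theta$ and non-positive at $0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:sup}]
Lemma~\ref{lem:convex} with $\kappa=r$ and $b=0$ shows that every rejected table
has $p^+(x)\le\hat\theta\le q^-(x)$. Apply Theorem~\ref{thm:max} with
$\gamma(p,q)=q-p$. The two forms of \eqref{eq:safe} agree because
$U/\sigma(\hat\theta)=Z\sqrt{n_\C n_\D/N}$.
\end{proof}

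\begin{proof}[Proof of Remark~\ref{rem:ord}]
By Proposition~\ref{prop:lik}, the rejection rate is a non-negative combination of
multinomial likelihoods, and the null hypothesis is a compact set of pairs of
distributions. In Lemma~\ref{lem:local}, perturb the two distributions by the
exponential tilts $\exp(u_1y/\sigma(p))$ and $\exp(u_2y/\sigma(q))$. A
distribution with mean $0$ or $1$ is a point mass and is left fixed. The gradient
of the log-likelihood is again $(A,B)$. A variable in $[0,1]$ with mean $t$ has
variance at most $\sigma(t)^2$, so the diagonal Hessian has entries at least
$-n_\C$ and $-n_\D$. Thus $L''/L\ge(A+B)^2-N$ still holds. The rest of the
argument, including Lemma~\ref{lem:convex}, is unchanged.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:clip}]
Suppose that the maximum of $\rho$ on $\{q\le p\}$ exceeds $\alpha$. It is then
attained at a point with $q<p$, and Lemma~\ref{lem:local} with $m=n$ gives
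$\E^*\max(-A,B)\le\sqrt n/2$.

Every table in the support of $\Prob^*$ has $U>0$, and satisfies $q<\hat\theta$ or
$p>\hat\theta$. Lemma~\ref{lem:convex} with $\kappa=U/\sigma(\hat\theta)$ and
$b=0$, together with \eqref{eq:AB}, gives
\[
 \max(-A,B)>\frac{U}{\sigma(\hat\theta)}=Z\sqrt n\,\sigma(w)\ge z\sqrt n\,\sigma(w).
\]
Hence $2z\,\E^*\sigma(w)\le1$.

Each group size stochastically dominates $\Bin(n,\varepsilon)$. By the Chernoff
bound, the event $\min(w,1-w)<u$ has probability at most
$2e^{-n\KL(u,\varepsilon)}$. Since $\rho(p,q)>\alpha$, its $\Prob^*$-probability
is at most $(2/\alpha)e^{-n\KL(u,\varepsilon)}$. Outside this event
$\sigma(w)\ge\sigma(u)$. So \eqref{eq:clip} gives $2z\,\E^*\sigma(w)>1$, a
contradiction.
\end{proof}

\subsection{Conditional exact tests}

Put $\beta(t)=\sqrt{n/(2\pi)}\,\sigma(t)+1/12$ and
$b_t(k)=\binom nk t^k(1-t)^{n-k}$.

\begin{lemma}\label{lem:mad}
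If $S\sim\Bin(n,t)$ with $0<t<1$, then $\E(S-nt)^+\le\beta(t)$.
\end{lemma}

\begin{proof}
Let $j=\lfloor nt\rfloor+1$, $y=j-\frac12$ and $y'=n-y$, so that
$y,y'\ge\frac12$. De Moivre's identity \citep{diaconis1991} states that
$\E(S-nt)^+=j(1-t)b_t(j)$. Equivalently,
\[
 \E(S-nt)^+=\sigma(t)\,
 \frac{n!\;t^{y}(1-t)^{y'}}{\Gamma(y+\frac12)\Gamma(y'+\frac12)} .
\]
We use the three bounds
\[
 t^y(1-t)^{y'}\le\frac{y^y\,y'^{\,y'}}{n^n},\qquad
 n!\le\sqrt{2\pi n}\,n^ne^{-n+1/(12n)},\qquad
 \Gamma(y+\tfrac12)\ge\sqrt{2\pi}\,y^ye^{-y-1/(24y)} .
\]
The first follows by maximizing over $t$, and the second is in
\citet{robbins1955}. For the third, let
$R(y)=\log\Gamma(y+\frac12)-y\log y+y-\frac12\log2\pi$, which tends to zero by
Stirling's formula. We have
\[
 R(y+1)-R(y)=-\int_0^{1/2}\log\Big(1-\frac{\xi^2}{(y+\frac12)^2}\Big)d\xi
 \le\frac1{24y(y+1)},
\]
and summing over $y,y+1,\dots$ gives $R(y)\ge-1/(24y)$.

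Put $W=yy'/n$, so that $\frac14\le W\le\frac n4$. The three bounds give
\[
 \E(S-nt)^+\le\sqrt{\frac n{2\pi}}\,\sigma(t)\,e^{\Delta},\qquad
 \Delta=\frac1{12n}+\frac1{24W}\le\frac1{16W}\le\frac14 .
\]
On this range $e^\Delta-1\le1.14\Delta$. Since $|nt-y|\le\frac12$, one of the
ratios $nt/y$ and $n(1-t)/y'$ is at most $1$ and the other is at most $2$. Hence
$n\sigma(t)^2\le2W$, and
\[
 \sqrt{\frac n{2\pi}}\,\sigma(t)\,(e^\Delta-1)
 \le\sqrt{\frac W\pi}\cdot\frac{1.14}{16W}\le\frac{1.14}{8\sqrt\pi}<\frac1{12}.
 \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cx}]
Let $0<q<p<1$, and let $t_k$ be the point of $[q,p]$ closest to $k/n$. Consider a
table with $c(x)>0$ and $s(x)=k$. Condition \eqref{eq:safecx} says that
$U\ge\beta(\hat\theta)$. By \eqref{eq:score} and Lemma~\ref{lem:convex},
\[
 \log\frac{L_x(t_k,t_k)}{L_x(p,q)}
 =\int_q^{t_k}\frac{s_\D-n_\D t}{\sigma(t)^2}\,dt
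 +\int_{t_k}^p\frac{n_\C t-s_\C}{\sigma(t)^2}\,dt
 \ge\int_q^p\frac{\beta(t)}{\sigma(t)^2}\,dt=v .
\]
Together with \eqref{eq:cxs}, this gives
\[
 \rho(p,q)\le\alpha e^{-v}\sum_{k=0}^n b_{t_k}(k).
\]
The derivative of $b_t(k)$ in $t$ is $b_t(k)(k-nt)/\sigma(t)^2$, which is positive
exactly for $t<k/n$. Therefore, by Lemma~\ref{lem:mad},
\[
 \sum_k b_{t_k}(k)
 =\sum_k\Big(b_q(k)+\int_q^p\frac{b_t(k)(k-nt)^+}{\sigma(t)^2}\,dt\Big)
 \le1+v .
\]
So $\rho(p,q)\le\alpha(1+v)e^{-v}\le\alpha$. The remaining points of $H_0^{\le}$
follow by continuity.
\end{proof}

\subsection{Optimality of the constants}

\begin{proof}[Proof of Proposition~\ref{prop:constants}]
For $n/2<k<n$ and $1\le j\le k$, consider the tables
\[
 x_{k,j}=(k-j,\ n-k,\ j,\ 0),\qquad x'_{k,j}=(0,\ j,\ n-k,\ k-j).
\]
They have $k$ and $n-k$ successes in total. Both have $V=k(n-k)/n$ and
\begin{equation}\label{eq:ratio}
 \frac U{\sqrt V}=\frac j{\sqrt n}\sqrt{\frac{n-k}k}.
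\end{equation}
Under allocation by a fair coin, they have the same positive design coefficient,
namely a multinomial coefficient divided by $2^n$. At $p=(1+\tau)/2$ and
$q=(1-\tau)/2$, both have likelihood
\begin{equation}\label{eq:anti}
 p^k(1-p)^{n-k}\Big(\frac{1-\tau}{1+\tau}\Big)^j
 =2^{-n}(1+\tau)^{k-j}(1-\tau)^{n-k+j}.
\end{equation}

(a) For an integer $d\ge3$, take $n=d^2$, $k=(n+d)/2$ and $j=\lceil d/2\rceil-1$.
Reject on $x_{k,j}$ and $x'_{k,j}$ only. By \eqref{eq:ratio}, $U/\sqrt V\to1/2$ as
$d\to\infty$, so $U\ge\kappa\sqrt V$ for large $d$. Writing $\logit t=2y$, we get
\[
 \rho(t,t)=\rho(\tfrac12,\tfrac12)\,\frac{\cosh(dy)}{(\cosh y)^{d^2}}
 \le\rho(\tfrac12,\tfrac12),
\]
where the inequality follows by integrating $\tanh(dy)\le d\tanh y$ for $y\ge0$.
The test is thus UX at level $\alpha=\rho(\frac12,\frac12)$. The logarithmic
derivative of \eqref{eq:anti} at $\tau=0$ is $d-2j>0$. Hence $\rho(p,q)>\alpha$
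for small $\tau>0$.

(b) Choose $\kappa<\kappa'<1/\sqrt{2\pi}$ and put
$j=\lceil\kappa'\sqrt n\rceil$. Use the tables $x_{k,j}$ and $x'_{k,j}$ with
$n/2<k\le n/2+n^{2/3}$. Uniformly over these tables, $U/\sqrt V\to\kappa'$ and
$V\to\infty$. So they all satisfy $U\ge\kappa\sqrt V+b$ for large $n$.

No two of them have the same total number of successes. Let $\alpha>0$ be the
smallest of their conditional probabilities given that total, under equal rates.
Reject on each of them with the probability that makes its conditional
contribution equal to $\alpha$. This is a CX-S test at level $\alpha$, and
$c(x)=\alpha\binom n{s(x)}$ on these tables. Take $\tau=y/\sqrt n$ with $y>0$
fixed. By \eqref{eq:anti} and the central limit theorem,
\[
 \frac{\rho(p,q)}\alpha
 =2\Big(\frac{1-\tau}{1+\tau}\Big)^j\,
 \Prob\Big(\frac n2<\Bin(n,p)\le\frac n2+n^{2/3}\Big)
 \longrightarrow 2\Phi(y)e^{-2\kappa'y},
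\]
where $\Phi$ is the standard normal distribution function. The limit equals $1$
at $y=0$, and its derivative there is $2/\sqrt{2\pi}-2\kappa'>0$. Fixing a small
$y>0$ and then taking $n$ large gives $\rho(p,q)>\alpha$.
\end{proof}

\end{document}
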